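\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spiral Waves at a Front Bifurcation: Beyond Kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a supercritical nonequilibrium Ising-Bloch bifurcation of transversely stable fronts creates spiral waves. The result holds for the full reaction-diffusion equations on the plane, for any number of species with odd kinetics, and it applies to the FitzHugh-Nagumo model. The rotation frequency scales as the fourth power of the Bloch front speed, the core has a universal shape, and the far field converges to a wave train. We also prove that these spirals have an unstable core mode, and we compute its growth rate.
\end{abstract}

\maketitle

A spiral wave in a bistable medium can be pictured as a single front whose two halves propagate in opposite directions~\cite{CLHL}. Such fronts appear at a nonequilibrium Ising-Bloch (NIB) bifurcation, where a stationary Ising front gives way to two Bloch fronts with velocities $\pm c$~\cite{CLHL,IMN,HM94}. Near this bifurcation the relation between velocity and curvature is multivalued~\cite{multi}, and the linear relation used in the classical theory of spirals~\cite{BCF} fails. Hagberg and Meron treated this regime by coupling the curvature to an order parameter~\cite{HM97,HM98}. The equations of Ref.~\cite{HM97} were derived formally for the FitzHugh-Nagumo model near a codimension 3 point, without front interactions, and their spiral solution was found numerically. The existence theorems known to us for spirals of infinite extent concern geometric laws with an anchored end~\cite{anchored}, or reaction-diffusion systems that have a gauge symmetry or are close to a Hopf bifurcation~\cite{osc,SS}. They do not say whether a front bifurcation produces spiral solutions of the field equations.

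In this Letter we show that it does. We consider
\begin{equation}
U_t=D\nabla^2U+f(U,\mu),\qquad f(-U,\mu)=-f(U,\mu),
\label{RD}
\end{equation}
where $U$ has finitely many components, $f$ is smooth, and $D$ is a constant matrix with $D+D^T>0$. Assumptions (A)--(D) below involve only the planar front. They describe a nondegenerate NIB bifurcation at $\mu=0$ and define two positive coefficients, $\beta$ and $g$. The spiral is governed by the model independent equations
\begin{equation}
p_S=\Omega-km,\qquad m_S=kp,\qquad k=p(1-p^2),\qquad p(0)=m(0)=0 .
\label{core}
\end{equation}
There is exactly one $\Omega>0$ for which $p$ increases to the limit $1$ as $S\to\infty$, and it satisfies $1/6<\Omega<1/3$. We regard $p$, $m$ and $k$ also as functions of $x={\rm sign}(S)\sqrt{p^2+m^2}$. For every sufficiently small Bloch speed $c>0$ we prove four statements:
\begin{itemize}
\item Equation~(\ref{RD}) has a smooth bounded solution $U(\rho,\theta-\omega t)$ on the whole plane, in polar coordinates, which changes sign under rotation by $\pi$. Its frequency is
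\begin{equation}
\omega=\Omega\,\frac{\beta}{g}\,c^4\,[1+O(c^2)] .
\label{freq}
\end{equation}
\item The solution is a single front along an embedded curve through the origin. Up to $O(c^4)$ it equals the profile $\Phi$ of Eq.~(\ref{profile}) within distance $1/c$ of the curve, and a uniform state elsewhere. At radius $c|x|/\omega$ the normal velocity and the curvature are, uniformly in $x$,
\begin{equation}
V=c\,p(x)\,[1+O(c^2)],\qquad g\kappa=\beta c^3k(x)+O(c^4).
\label{shape}
\end{equation}
\item The spiral is Archimedean. There are a periodic wave train $U_\infty$ with speed $c_\infty=c+O(c^3)$ and a phase $\Theta_\infty(\rho)$ such that, as $\rho\to\infty$,
\begin{equation}
\sup_\theta|U(\rho,\theta)-U_\infty(\theta-\Theta_\infty(\rho))|\to0,\qquad \Theta_\infty'\to-\omega/c_\infty .
\label{arch}
\end{equation}
\item The spiral is linearly unstable. In the rotating frame the linearized equation has a bounded eigenfunction, concentrated in the core, with the real eigenvalue
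\begin{equation}
\sigma=\beta c^2\left[1-\Omega\sqrt{3/g}\;c+O(c^{5/4})\right].
\label{growth}
\end{equation}
\end{itemize}
Thus the core size and the wavelength diverge as $c^{-3}$, and the frequency vanishes as $\mu^2$. After stating the assumptions we solve Eq.~(\ref{core}), construct the spiral, and identify its far field. We then use the same construction to obtain Eq.~(\ref{growth}), and finally verify the assumptions for the FitzHugh-Nagumo model.

The first two assumptions say that the medium is bistable and that the Ising front has no neutral mode other than translation.

(A) There is a zero $U_+$ of $f(\cdot,0)$ such that the eigenvalues of $f_U(U_+,0)-KD$ have negative real parts for all $K\ge0$. There is an odd stationary front $U_0(z)$ with $U_0(\mp\infty)=\pm U_+$.

(B) Let $L=D\partial_z^2+f_U(U_0,0)$ and ${\cal T}(\sigma,K)=\sigma+KD-L$, acting in $L^2$. The kernel of $L$ is spanned by $U_0'$, and ${\cal T}$ has no kernel at any other point with ${\rm Re}\,\sigma=0$, $K\ge0$.

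By (A) these operators are Fredholm of index zero, on even and on odd functions separately. The range of $L$ is therefore the kernel of a functional $\ell_0$ that vanishes on odd functions. Fix an even $\zeta\in C_c^\infty$ with $\ell_0\zeta=1$ and $\langle\zeta,U_0'\rangle\ne0$. For small $(V,\kappa,\mu)$ the implicit function theorem gives a unique bounded $\Phi(z;V,\kappa,\mu)$ near $U_0$, and a number $F(V,\kappa,\mu)$, such that
\begin{equation}
D\Phi''+(V+\kappa D)\Phi'+f(\Phi,\mu)=F\zeta,\qquad\langle\zeta,\Phi\rangle=0 .
\label{profile}
\end{equation}
Both are smooth, $F$ is odd in $(V,\kappa)$, and $\Phi$ approaches the uniform states $\pm U_+(\mu)$ exponentially, with its derivatives. At $V=\kappa=\mu=0$ the function $\Psi=\Phi_V$ is even, $\Phi_{VV}$ is odd, $F_V=\ell_0U_0'$ and $F_\kappa=\ell_0DU_0'$. The third assumption contains the known criterion for a NIB bifurcation~\cite{Jordan}.

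(C) We have $\ell_0U_0'=0$, so that $L\Psi=-U_0'$, and $\ell_0\Psi\ne0$. Rescale $\ell_0$ and $\zeta$ so that $\ell_0\Psi=\ell_0\zeta=1$. Then, after a rescaling of $\mu$,
\begin{equation}
F=\mu V-\beta V^3-g\kappa+O(c^5),\qquad\beta>0,\quad g>0,
\label{F}
\end{equation}
for $V=O(c)$, $\mu=O(c^2)$ and $\kappa=O(c^3)$.

We use the Bloch speed as the parameter, defining $\mu=\beta c^2+O(c^4)$ by $F(c,0,\mu)=0$. For small complex $(\sigma,K)$ and any $Z(z)$, the bordered problem
\begin{equation}
{\cal T}\phi=Z-(\ell Z)\zeta,\qquad\langle\zeta,\phi\rangle=0
\label{border}
\end{equation}
determines a function $\phi=R_0Z$ and a number $\ell Z$. The operators $R_0$ and $\ell$ are analytic in $(\sigma,K)$, $\ell$ vanishes on odd functions, and $\ell(0,0)=\ell_0$. The operator ${\cal T}$ is singular exactly where $E=-\ell{\cal T}U_0'$ vanishes. Since $\ell{\cal T}\Psi=0$,
\begin{equation}
E=\ell\,(\sigma^2\Psi-KDU_0'+\sigma KD\Psi)=\sigma^2+gK+e_1\sigma^3+e_2\sigma K+O(|\sigma|^4+|K|^2).
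\label{E}
\end{equation}
The roots are $\sigma=\pm i\sqrt{gK}-\nu K+\dots$, with $2\nu=e_2-ge_1$. Long ripples therefore travel along the critical front with speed $\sqrt g$. The last assumption is that they are damped.

(D) $\nu>0$.

We begin the proof with Eq.~(\ref{core}), which implies
\begin{equation}
p_{SS}=-k^2p+(3p^2-1)mp_S,\qquad xx_S=\Omega p .
\label{pSS}
\end{equation}
Call $\Omega$ large if $p$ reaches $1$, and small if $p_S$ becomes negative before that. Both properties are open, because $p_S=\Omega$ at $p=1$. They exclude each other, because by Eq.~(\ref{pSS}) $p_S$ can cross zero only downward while $0<p<1$. If $\Omega$ is neither large nor small, then $p$ increases forever and $m\to\infty$. The inequality $km<\Omega$ then forces $p\to1$.

If $\Omega$ is not small, then $dm/dp\ge kp/\Omega$, so that $\Omega^2>k(p^3/3-p^5/5)$ for $0<p<1$. Taking $p=3/4$ gives $\Omega>1/6$. If $\Omega$ is not large, then $m$ reaches $\Omega/k_{\max}$ while $p$ still increases, where $k_{\max}=2/(3\sqrt3)$. Integrating $(\Omega-k_{\max}m)\,dm\le kp\,dp$ gives $\Omega^2\le4k_{\max}/15<1/9$. Hence some $\Omega\in(1/6,1/3)$ is neither large nor small.

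Suppose there were two such values, $\Omega_1<\Omega_2$. Comparison in the scalar equation $\Omega m_x=xk$ gives $m_1>m_2$, and so $p_1<p_2$, for $x>0$. Then $k_1>k_2$ for large $x$, and $m_1-m_2$ increases. This contradicts $m_i=x+o(1)$.

For large $S$, Eq.~(\ref{pSS}) gives $p_{SS}\ge mp_S-\Omega^2/m^2$. If $p_S$ exceeded $\Omega^2/m^3$ there, it would increase from then on, which is impossible. Thus, for $x\ge0$,
\begin{equation}
p\asymp\min(x,1),\quad m\asymp\min(x^3,x),\quad 1-p\le\frac{C}{1+x},\quad p_S\le\frac{C}{(1+x)^3},\quad|p_{SS}|\le\frac{C}{(1+x)^2}.
\label{decay}
\end{equation}
The functions $p$, $m$ and $k$ are odd. Here and below $C$ and $O(\cdot)$ denote bounds that are uniform in $c$ and along the curve. Bounds written $O_M(\cdot)$ may also depend on a constant $M$ to be fixed later.

Next we describe the curves on which the front will be placed. Let a curve ${\bf X}(s)$ rotate counterclockwise with frequency $\omega$. Let $s$ be its arclength, $({\bf t},{\bf n})$ its positively oriented tangent and normal, and ${\bf n}_s=\kappa{\bf t}$. The normal velocity is $V=\omega{\bf X}\cdot{\bf t}$, and with $w=\omega{\bf X}\cdot{\bf n}$,
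\begin{equation}
V_s=\omega-\kappa w,\qquad w_s=\kappa V,\qquad V^2+w^2=\omega^2|{\bf X}|^2 .
\label{geom}
\end{equation}
Use the coordinates ${\bf x}={\bf X}+z{\bf n}$ and put $H=1+\kappa z$. On fields that rotate with the curve, ${\cal P}=\partial_t-D\nabla^2$ becomes
\begin{equation}
{\cal P}=-V\partial_z+\Big(w+\frac{zV_s}{H}\Big)\partial_s-D\Big(\partial_z^2+\frac\kappa H\partial_z+\frac1H\partial_s\frac1H\partial_s\Big).
\label{P}
\end{equation}
Equation~(\ref{core}) provides a reference solution of Eq.~(\ref{geom}):
\[
\omega_*=\Omega\beta c^4/g,\quad V_*=cp,\quad w_*=cm,\quad\kappa_*=\beta c^3k/g,\quad s_*=gS/(\beta c^3).
\]
Since $w_*$ is unbounded, we introduce
\[
\vartheta=\arctan w_*,\quad a=\cos\vartheta,\quad b=\sin\vartheta,\quad y=\int_0^{s_*}a\,ds_*,\quad\lambda=\beta c^2(1-3p^2).
\]
By Eq.~(\ref{decay}),
\begin{equation}
w_{*y},\,w_{*yy}=O(c^4),\qquad p_y=O\big(c^3(1+|x|)^{-2}\big),\qquad p_{yy}=O(c^6),\qquad bV_{*y}=O(c^5).
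\label{slow}
\end{equation}

We perturb this curve by a number $\varpi$ and a smooth even function $q(y)$ with $q(0)=0$. Put $j=(aV_*q)_y/(aV_*)$ and assume
\begin{equation}
\varpi=O_M(c^2),\qquad(c+|b|)\,q=O_M(c^3),\qquad q_y,\ j,\ j_y=O_M(c^4).
\label{class}
\end{equation}
Define
\[
\omega=(1+\varpi)\omega_*,\qquad w=w_*+aV_*q,\qquad V=V_*\big(1-2bq/V_*-a^2q^2\big)^{1/2},
\]
so that $V^2+w^2=c^2x^2$. In complex notation the new curve is ${\bf X}=\rho e^{i\Theta}$. Here $\rho=cx/\omega$ is a signed radius, and $\Theta$ is the even function with $\Theta(0)=0$ and $\Theta_\rho=-w/(\rho V)$. This curve has the prescribed $V$ and $w$, and Eq.~(\ref{geom}) gives the exact relations
\[
\partial_s=Ja\,\partial_y,\qquad\kappa=(1+\varpi)(\kappa_*+a^2j),\qquad V_s/a=(1+\varpi)(V_{*y}-bj)-V_*q\kappa,
\]
where $J=(1+\varpi)V/V_*$. Since $|b/V_*|\le C(c+|b|)/c$ and $(b/V_*)_y=O(c^3)$, we have $J=1+O_M(c^2)$ and $J_y=O_M(c^3)$. Consequently
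\begin{equation}
\begin{aligned}
V&=V_*-bq+O_M(c^5),&\kappa-\kappa_*&=\varpi\kappa_*+a^2j+O_M(c^6),\\
wV_s&=-b^2j+O(c^5)+O_M(c^6),\qquad&V_{ss}&=-a^2bj_y+O_M(c^6).
\end{aligned}
\label{expand}
\end{equation}

The tube $|z|\le2/c$ around this curve is embedded. Indeed, $\Theta_\rho=O(c^3)$ and $\kappa\,ds/d\rho=O_M(c^3)$. Suppose that two normal segments meet at ${\bf x}$. The values of $|\rho|$ at their base points differ by at most $4/c$, so the values of $\Theta$ differ by $O(c^2)$. If the two values of $\rho$ have opposite signs, the base points lie in almost opposite directions from the origin, and both radii are $O(1/c)$. In either case $\rho$ changes by $O(1/c)$ between the base points, and the tangent turns by $O_M(c^2)$. The arc between them therefore has length $O(1/c)$. Along it $({\bf x}-{\bf X})\cdot{\bf t}$ has derivative $-1+O(c^2)$, and so cannot vanish twice.

We now turn to the linear equation for the correction to the front profile. Fix a small $\alpha>0$, let $I_n=[n-\frac12,n+\frac12]$, and set
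\[
\|N\|=\sup_{n\in\mathbb Z}\|e^{\alpha|z|}N\|_{L^2(\mathbb R\times I_n)} .
\]
Errors that are functions of $(z,y)$ are measured in this norm. Let $\|\phi\|_2$ be the sum of the norms of $\phi$, $\phi_z$, $\phi_{zz}$, $\phi_y$, $a\phi_{yz}$ and $a^2\phi_{yy}$. By the parabolic Sobolev embedding, which is locally compact, $\|\phi\|_2$ controls $\sup e^{\alpha|z|}|\phi|$. Superscripts ${\rm ev}$ and ${\rm od}$ denote the even and odd parts in $z$. The operators that will occur are
\[
T=b\partial_y-a^2D\partial_y^2-L,\qquad{\cal S}j=-(b^2\Psi+a^2DU_0')\,j+a^2bD\Psi\,j_y .
\]

For constant $\vartheta\in[-\pi/2,\pi/2]$ and $\partial_y=i\xi$, the operator $T$ is ${\cal T}(ib\xi,a^2\xi^2)$. Equation~(\ref{E}) gives
\[
\ell{\cal S}=E/\xi^2=A+i\xi b\,(e_2a^2-e_1b^2)+O(\xi^2),\qquad A=ga^2-b^2 .
\]
The coefficient $A$ changes sign at $w_*=\sqrt g$, where the pattern sweeps along the front at the speed of the ripples. Every rotating spiral crosses this sonic radius, and the term of order $\xi$ must be kept there.

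At the sonic point that term is $2\nu a^2b\,i\xi$, which is nonzero by (D). For nearby $\vartheta$, the function $\ell{\cal S}$ therefore has one simple small zero, at a real value $i\xi=-A/B$ with $B(\vartheta)>0$ smooth. Extend $B$ to a smooth odd function that vanishes near $\vartheta=0$, is nonnegative for $\vartheta>0$, and is positive from just below the sonic point up to $\pi/2$. Dividing out the zero gives, for some $\xi_0>0$,
\begin{equation}
\ell{\cal S}=\Pi(\vartheta,\xi)\,(A+iB\xi),\qquad|\xi|\le3\xi_0 .
\label{factor}
\end{equation}
Here $\Pi$ is smooth, has no zeros, and equals $1$ at $\xi=0$.

Let $\chi(\xi)$ be an even cutoff that equals $1$ for $|\xi|\le\xi_0$ and is supported in $|\xi|\le2\xi_0$. Let $\chi_1$ be an even cutoff that equals $1$ for $|\xi|\le2\xi_0$ and is supported in $|\xi|\le3\xi_0$. Such mode filters are familiar from modulation theory~\cite{Schneider}. The symbol $R=\chi R_0+(1-\chi){\cal T}^{-1}$ satisfies ${\cal T}R=1-\chi\zeta\ell$. We use (B), compactness, and the parabolic resolvent bound for large $|\sigma|+K$. They show that $R$ and each of its $\xi$ derivatives map $L^2$ to $H^2$, and gain a factor $1+|\xi|+a^2\xi^2$ in $L^2$, uniformly in $\vartheta$. The same holds with the weights $e^{\pm\alpha|z|}$, since conjugation by $\cosh\alpha z$ changes $L$ by $O(\alpha)$.

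For any symbol $Q(\vartheta,\xi)$ define
\[
Q[Z]=\sum_nQ(\vartheta(n),-i\partial_y)(1_{I_n}Z).
\]
By Plancherel's theorem the $n$th term of $R[Z]$ decays faster than any power of $|y-n|$, in the norm $\|\cdot\|_2$ with $a$ frozen at $n$. Also $|b-b(n)|+|a/a(n)-1|\le Cc^4|y-n|$, by Eq.~(\ref{slow}). Summation yields
\begin{equation}
\|R[Z]\|_2\le C\|Z\|,\qquad TR[Z]=Z-\zeta\,(\chi\ell)[Z]+O(c^4\|Z\|).
\label{param}
\end{equation}

Given $N=O(c^4)$, define the smooth scalar function
\begin{equation}
r=(\chi_1\Pi^{-1}\ell)[N],\qquad|r|_1:=\sup(|r|+|r_y|)\le C\|N^{\rm ev}\| .
\label{r}
\end{equation}
Suppose that $j,j_y=O_M(c^4)$, and that $Y(z,y)$ is even in $z$ with $Y=O_M(c^4)$ and $Y_y=O_M(c^6)$. We claim that $\phi=R[N-{\cal S}j-Y]$ satisfies
\begin{equation}
\begin{gathered}
\|\phi\|_2=O_M(c^4),\qquad\|\phi^{\rm od}\|_2\le C\|N^{\rm od}\|,\\
\|T\phi+{\cal S}j+Y-N\|\le C\sup|Aj+Bj_y+\ell_0Y-r|+O_M(c^6).
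\end{gathered}
\label{linear}
\end{equation}
The first line follows from Eq.~(\ref{param}), because $R$ preserves parity in $z$.

For the second line we evaluate $(\chi\ell)[N-{\cal S}j-Y]$ at a point $y_0$. The kernels of the symbols containing $\chi$ or $\chi_1$ decay rapidly and are Lipschitz in $\vartheta$. All coefficients can therefore be frozen at $y_0$, at a cost $O_M(c^8)$. By Eq.~(\ref{factor}) the frozen expression is
\[
\chi\Pi\,(r-Aj-Bj_y-\ell_0Y)-\chi\,(\ell-\Pi\ell_0)Y .
\]
The last symbol vanishes at $\xi=0$, so the last term is $O(\|Y_y\|)$. This proves Eq.~(\ref{linear}).

The scalar equation that remains must be solved across the sonic radius. Choose $b_1>0$ so that $B=0$ and $A\ge g/2$ for $|b|\le3b_1$. Let $y_1$ and $y_2$ be the points where $b=b_1$ and $b=2b_1$. Then $y_2-y_1\ge c^{-4}/C$, and $x\asymp1/c$ between them. For $y\ge y_1$ consider
\begin{equation}
(B+c^2)q_{yy}+Aq_y-c^2Gq=r,
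\label{far}
\end{equation}
where $G\ge1/C$ is a smooth function of $\vartheta$. Continue the coefficients as constants to $y<y_1$. There is a unique bounded solution on the line, and
\begin{equation}
|q|\le C|r|_1/c^2,\qquad|q_y|+|q_{yy}|\le C|r|_1/c .
\label{farbound}
\end{equation}
Existence, uniqueness and the first bound follow from the maximum principle. Hence $(B+c^2)q_{yy}+Aq_y=O(|r|_1)$, which we read as a first order equation for $q_y$.

To obtain the second bound choose $y_3$ just before the sonic point, so that $A\ge1/C$ for $y\le y_3$ and $B\ge1/C$ for $y\ge y_3-1/c$. For $y\le y_3$, integration from $-\infty$ gives $q_y=O(|r|_1)$. The differentiated equation gives $q_{yy}=O(|r|_1)$ in the same way. Now let $y_0\ge y_3$. On each side of $y_0$, within distance $1/c$, there is a point where $|q_y|\le2c\sup|q|$. We integrate to $y_0$ from the left point if $A(y_0)\ge0$, and from the right point otherwise. Since $A$ varies by $O(c^3)$ on the way, the homogeneous solution grows by at most a bounded factor. Thus $|q_y(y_0)|\le C|r|_1/c$, and Eq.~(\ref{far}) bounds $q_{yy}$.

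Let $r$ be odd with $|r|_1=O_M(c^5)$. We construct $\varpi$ and $q$, linear in $r$, which satisfy Eq.~(\ref{class}) and
\begin{equation}
Aj+Bj_y+\lambda bq+g\varpi\kappa_*=r+O_M(c^6).
\label{reduced}
\end{equation}
For $y\ge y_1$ take the solution of Eq.~(\ref{far}) with $G=2\beta b$. It satisfies Eq.~(\ref{reduced}) for any $\varpi=O_M(c^2)$. This is because, in that region, $\lambda=-2\beta c^2+O(c^3)$, $\kappa_*=O(c^4)$, and $j-q_y$ and its derivative are $O_M(c^7)$.

For $0\le y\le y_2$ put $h=apq$ and $\Gamma=ga^2/(\Omega A)\asymp1$. Equation~(\ref{reduced}) without its error term is
\begin{equation}
h_x=\Gamma x\Big[(3p^2-1)\frac mp\,h+\frac{r}{\beta c^3}-\varpi k\Big].
\label{near}
\end{equation}
We require $h=0$ at $x=0$ and at $x_2=x(y_2)$. This selects the frequency:
\[
\varpi=\frac{\int_0^{x_2}I\Gamma xr\,dx}{\beta c^3\int_0^{x_2}I\Gamma xk\,dx},\qquad I=\exp\Big[-\int_0^x\Gamma x\,(3p^2-1)\frac mp\,dx\Big].
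\]
Since $k>0$, $I\le Ce^{-x^3/C}$, and $I\asymp1$ on $[0,1]$, we get $\varpi=O_M(c^2)$. On a bounded interval of $x$ we integrate Eq.~(\ref{near}) forward from $0$. On the rest, where $(3p^2-1)m/p\ge x/2$, we integrate backward from $x_2$. The result is $h=O_M(c^2)\min(x^2,1/x)$. Equation~(\ref{near}) and its derivative then give $j,q_y,j_y=O_M(c^5)$.

We join the two solutions with a cutoff that varies over $[y_1,y_2]$. Its derivative is $O(c^4)$, so the error it causes is $O_M(c^7)$. The even extension of $q$ is smooth, because Eq.~(\ref{near}) is regular and symmetric at $x=0$. This establishes Eq.~(\ref{reduced}).

We can now solve the nonlinear problem, using the splitting into inner and outer equations of Ref.~\cite{dPKW}. Let ${\cal K}$ be the set of functions with
\[
N(-z,-y)=-N(z,y),\qquad\|N^{\rm ev}\|\le Mc^5,\qquad\|N^{\rm od}\|\le c^{9/2}.
\]
Our symbols are unchanged under $(\vartheta,\xi)\to(-\vartheta,-\xi)$, so all the operations respect this symmetry. Each $N\in{\cal K}$ determines an odd $r$ by Eq.~(\ref{r}), and then a curve by Eq.~(\ref{reduced}). It also determines $\phi=R[N-{\cal S}j-Y]$, with
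\[
Y=\lambda bq\,\zeta-\varpi\kappa_*DU_0' .
\]
Since $\ell_0Y=\lambda bq+g\varpi\kappa_*$, Eq.~(\ref{linear}) gives $T\phi+{\cal S}j+Y=N+O_M(c^6)$.

Write ${\cal E}(U)={\cal P}U-f(U,\mu)$ and $\Phi=\Phi(z;V,\kappa_*,\mu)$. In the tube $|z|\le2/c$, Eqs.~(\ref{profile}) and~(\ref{P}) give
\begin{align*}
{\cal E}(\Phi)&=-F\zeta-(\kappa-\kappa_*)D\Phi'+wV_s\Phi_V-V_{ss}D\Phi_V+O_M(c^6),\\
{\cal E}(\Phi+\phi)-{\cal E}(\Phi)&=T\phi-V\big[\phi_z+f_{UU}(U_0,0)(\Psi,\phi)\big]+O_M(c^6).
\end{align*}
Because $g\kappa_*=\beta V_*(c^2-V_*^2)$, Eq.~(\ref{F}) yields $F=-\lambda bq+O(c^5)+O_M(c^7)$. The differences $\Phi'-U_0'$ and $\Phi_V-\Psi$ are $O(c)$, and their even parts are $O(c^2)$. The operator in square brackets reverses parity, so it contributes $O(c\|\phi^{\rm od}\|_2)=O(c^{11/2})$ to the even part. Inserting Eq.~(\ref{expand}), we find that $N_1=N-{\cal E}(\Phi+\phi)$, set to zero outside the tube, satisfies
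\begin{equation}
\|N_1^{\rm ev}\|\le C_0c^5+O_M(c^{11/2}),\qquad\|N_1^{\rm od}\|=O_M(c^5),
\label{closing}
\end{equation}
where $C_0$ does not depend on $M$.

The outer equation accounts for the interaction between the turns of the spiral. Let $\bar U=\pm U_+(\mu)$ on the two sides of the curve, and let $f_+=f_U(\bar U,\mu)$, which is the same on both sides. Let $\chi_2(z)$ be an even cutoff that equals $1$ for $|z|\le1/c$ and is supported in the tube. Put $U_1=\bar U+\chi_2(\Phi+\phi-\bar U)$ and ${\cal N}(\psi)=f(U_1+\psi,\mu)-f(U_1,\mu)-f_+\psi$. With $1_{\rm in}$ the indicator of $|z|\le1/c$, we solve
\begin{equation}
({\cal P}-f_+)\psi=(1-1_{\rm in}){\cal N}(\psi)-\big[{\cal E}(U_1)-\chi_2{\cal E}(\Phi+\phi)\big]
\label{outer}
\end{equation}
for a rotating field $\psi$ on the plane.

By (A), the kernel of $\exp[t(D\nabla^2+f_+)]$ and its gradient are integrable over space and $t>0$. The bracket in Eq.~(\ref{outer}) is a function of size $O(e^{-\alpha/c})$ plus the divergence of such a function. Also $f_U(U_1,\mu)-f_+$ is exponentially small where $1_{\rm in}=0$. The contraction principle gives a unique small bounded solution. It is odd in ${\bf x}$, and $\psi=O(e^{-\alpha/c})$. Since $|{\cal N}(\psi)|\le C(e^{-\alpha|z|}+|\psi|)|\psi|$ in the tube, $\|1_{\rm in}{\cal N}(\psi)\|$ is exponentially small.

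Take $M=2C_0$. By Eq.~(\ref{closing}), the map $N\mapsto N_1+1_{\rm in}{\cal N}(\psi)$ sends ${\cal K}$ into itself when $c$ is small. The set ${\cal K}$ is convex, and it is compact and metrizable in the weak topology of $L^2(e^{2\alpha|z|}(1+y^2)^{-1}dz\,dy)$.

The map is continuous in that topology. If a sequence in ${\cal K}$ converges, then $r$ converges locally with all derivatives, and so do $\varpi$, $q$ and the curve. The corrections $\phi$ converge locally uniformly, and their derivatives in $\|\cdot\|_2$ converge weakly. The functions $\psi$ are equicontinuous, and they converge locally uniformly by uniqueness in Eq.~(\ref{outer}). Since derivatives of $\phi$ enter linearly, the images converge weakly.

The Schauder-Tychonoff theorem now gives a fixed point. There ${\cal E}(\Phi+\phi)=1_{\rm in}{\cal N}(\psi)$ in the tube, and together with Eq.~(\ref{outer}) this says that ${\cal E}(U_1+\psi)=0$. The bounded solution $U=U_1+\psi$ is smooth, with bounded derivatives, by parabolic regularity. This proves the first two statements. From now on $M$ is fixed.

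To prove Eq.~(\ref{arch}) we take limits of radial translates of $U$ along a ray, as $\rho\to\infty$. Since $\partial_\theta=-\partial_t/\omega$, every limit solves Eq.~(\ref{RD}) in one space dimension. It changes sign after the time $t_0=\pi/\omega$. Up to $O(c^3)$ it is an alternating sequence of Bloch fronts $\pm\Phi_c$, where $\Phi_c=\Phi(\cdot;c,0,\mu)$.

Let $u(z,t)$ be such a limit, viewed from the position $X(t)$ of a front $+\Phi_c$. We fix $X$ by $\langle\zeta,u\rangle=0$. Differentiating this condition gives $\dot X=c+O(c^3)$. The other fronts lie at $d_n(t)=X(t+nt_0)-X(t)\asymp nc^{-3}$, and
\begin{equation}
u(z,t)=(-1)^nu(z-d_n(t),t+nt_0).
\label{shift}
\end{equation}
For two limits put $\Upsilon=u^{(1)}-u^{(2)}$ and $\varsigma=\dot X^{(1)}-\dot X^{(2)}$. With $L_c=D\partial_z^2+c\partial_z+f_U(\Phi_c,\mu)$, define $Z$ by
\[
\Upsilon_t-L_c\Upsilon-\varsigma\Phi_c'=Z,\qquad\langle\zeta,\Upsilon\rangle=0 .
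\]

In $L^2(e^{-2\alpha|z|}dz\,dt)$ this linear problem obeys
\begin{equation}
\|\Upsilon\|_{L^2}+\|\Upsilon_z\|_{L^2}+\|\varsigma\|_{L^2}\le Cc^{-2}\|Z\|_{L^2}.
\label{liouville}
\end{equation}
To see this, replace $\partial_t$ by $i\tau$. For $\tau$ bounded away from zero, $\Upsilon=(i\tau-L_c)^{-1}Z+\varsigma\Phi_c'/(i\tau)$ by (B), and the constraint bounds $\varsigma$. For small $\tau$ use Eq.~(\ref{border}) with $L_c$ in place of $L$, and call its functional $\ell_c$. Then $\varsigma=-\ell_cZ/\ell_c\Phi_c'$. At $\tau=0$, differentiation of Eq.~(\ref{profile}) gives $\ell_c\Phi_c'=F_V=-2\beta c^2+O(c^4)$. By Eq.~(\ref{E}), the derivative of $\ell_c\Phi_c'$ with respect to $i\tau$ is $-1+O(c)$ there. Hence $|\ell_c\Phi_c'|\ge(c^2+|\tau|)/C$, which proves Eq.~(\ref{liouville}).

Let ${\cal J}_n$ be the set of $z$ within $1/c$ of the segment between $d_n^{(1)}$ and $d_n^{(2)}$. Its length is $O(|n|/c)$. Outside the sets ${\cal J}_n$, $n\ne0$, we have $|Z|\le Cc^3(|\Upsilon|+|\Upsilon_z|+|\varsigma|)$, where interior estimates control $u_z$. On ${\cal J}_n$ there is an additional term $O(|\Upsilon|+|\varsigma|)$, and Eq.~(\ref{shift}) gives
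\[
|\Upsilon(z,t)|\le|\Upsilon(z-d_n^{(1)},t+nt_0)|+C\Big|\int_t^{t+nt_0}\varsigma\,dt'\Big| .
\]
On ${\cal J}_n$ the weight is smaller than at $z-d_n^{(1)}$ by a factor $\exp(-|n|c^{-3}/C)$.

Apply Eq.~(\ref{liouville}) after multiplication by ${\rm sech}(c^5t)$. A time shift by $nt_0$ then costs at most a factor $e^{|n|}$, so the sets ${\cal J}_n$ contribute an exponentially small multiple of the left side. Altogether the left side is at most $Cc$ times itself, and so $\Upsilon=0$ and $\varsigma=0$.

Comparing a limit with its own time translates shows that it is a wave train. Comparing different limits shows that this wave train is unique up to translation. Define $\Theta_\infty(\rho)$ as the angle near $\Theta(\rho)$ at which $\langle\zeta,U(\rho+\cdot,\theta)\rangle=0$. Since the limits are attained with derivatives, Eq.~(\ref{arch}) follows.

The same construction produces the unstable mode. We seek a bounded solution of ${\cal M}\Xi=0$, where ${\cal M}=\sigma+{\cal P}-f_U(U,\mu)$. The curve is now fixed, and we redefine $\vartheta$, $a$, $b$ and $y$ from its own $w$ and $s$. Then $\partial_s=a\partial_y$ and $w\partial_s=b\partial_y$ exactly. We still have $w_y,w_{yy}=O(c^4)$, so Eqs.~(\ref{linear}) and~(\ref{farbound}) remain valid. We work in the narrower tube $|z|\le1/(2c)$. There $\psi$ solves a homogeneous equation with constant coefficients, so it is negligible in $\|\cdot\|$, together with its derivatives.

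Let $h(y)$ be an even displacement of the front, with $h=O(1)$, $h_y=O(c^2)$ and $h_{yy},h_{yyy}=O(c^4)$. Let $\sigma=O(c^2)$ and $W=\sigma h+bh_y$. Differentiating ${\cal E}(U)=0$ in $z$, and Eq.~(\ref{profile}) in $V$, gives
\[
({\cal M}-\sigma)U_z=O(c^6),\qquad({\cal M}-\sigma)\Phi_V=\Phi'-\lambda\zeta+O(c^4).
\]
Here we used $\kappa=O(c^3)$ and the fact that $U_s$, $U_{ss}$, $U_{sz}$ and $U_z-\Phi'$ are $O(c^4)$. It follows that
\[
{\cal M}(W\Phi_V-hU_z)=(\sigma^2h+2\sigma bh_y+b^2h_{yy})\Phi_V+a^2h_{yy}D\Phi'-a^2bh_{yyy}D\Phi_V-\lambda W\zeta+O(c^6).
\]
Up to an even error $O(c^6)$ and an odd error $O(c^5)$, this is ${\cal S}j+Y$ with
\[
j=-h_{yy},\qquad Y=(\sigma^2h+2\sigma bh_y)\Psi-\lambda W\zeta .
\]
These satisfy the conditions of Eq.~(\ref{linear}), and $Aj+Bj_y+\ell_0Y$ equals
\[
{\cal Q}_\sigma h=-Bh_{yyy}-Ah_{yy}+(2\sigma-\lambda)bh_y+\sigma(\sigma-\lambda)h .
\]

Near the center ${\cal Q}_\sigma$ is a harmonic oscillator. Set
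\[
c_1=\Omega\sqrt{3/g},\quad\sigma_0=\beta c^2(1-c_1c),\quad\eta=\beta^2c_1c^5,\quad\hat y=y\sqrt{\eta/g},\quad h_0=e^{-\hat y^2/2}.
\]
Since $p=\Omega S+O(S^3)$, any fixed polynomial in $\hat y$ times $h_0$ satisfies
\begin{equation}
{\cal Q}_{\sigma_0}h=\eta\,(-\partial_{\hat y}^2+\hat y^2-1)h+O(c^6).
\label{osc}
\end{equation}
Given an even $r$ with $|r|_1=O(c^{21/4})$, we construct a number $\Lambda$ and an even function $h_1$, linear in $r$, such that
\begin{equation}
\begin{gathered}
{\cal Q}_{\sigma_0}h_1=r-\Lambda\eta h_0+O(c^6),\\
|\Lambda|+|h_1|+c^{-2}|h_{1y}|+c^{-4}(|h_{1yy}|+|h_{1yyy}|)=O(c^{1/4}).
\end{gathered}
\label{h1}
\end{equation}

On $[0,y_2]$, where $B=0$, we solve the Dirichlet problem. The bounded positive function $\bar h=1+(4\hat y-\hat y^2)h_0$ obeys $(-\partial_{\hat y}^2+\hat y^2-1)\bar h\ge1$ for $\hat y\ge0$. By Eq.~(\ref{osc}) and the monotonicity of $p$, we have ${\cal Q}_{\sigma_0}\bar h\ge\eta/2$ on $[0,y_2]$. The maximum principle therefore bounds the Dirichlet inverse by $C/\eta$ in the supremum norm. Interpolation on intervals of length $c^{-2}$, and one differentiation of the equation, give the bounds on the derivatives.

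The solution with right side $r$ has $\hat y$ derivative $O(c^{1/4})$ at the origin. For the right side $\eta h_0$ this derivative tends to $\int_0^\infty h_0^2\,d\hat y>0$ as $c\to0$, as one sees by testing the limiting equation against $h_0$. We choose $\Lambda$ so that $h_{1y}(0)=0$, and extend $h_1$ evenly.

For $y\ge y_1$ the function $h_0$ is negligible, and $\sigma_0$ and $\lambda$ are within $O(c^3)$ of $\beta c^2$ and $-2\beta c^2$. Put $G=\beta(2b+\sqrt{b^2+3ga^2})$ and $G_1=3\beta^2/G$. Then
\[
-A\partial_y^2+4\beta c^2b\,\partial_y+3\beta^2c^4=(-A\partial_y+c^2G)(\partial_y+c^2G_1)+O(c^6).
\]
Solve Eq.~(\ref{far}) with this $G$, and then solve $(\partial_y+c^2G_1)h_1=-q$ with $h_1(y_1)=0$. By Eq.~(\ref{farbound}), $h_1=O(c^{5/4})$ and $h_{1y}=O(c^{13/4})$, and Eq.~(\ref{h1}) holds in this region. Joining the two pieces over $[y_1,y_2]$ costs $O(c^6)$.

With $h=h_0+h_1$ and $\sigma=\sigma_0+\Lambda\beta c_1c^3$, we obtain ${\cal Q}_\sigma h=r+O(c^{11/2})$. We repeat the fixed point argument on the set
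\[
N(-z,-y)=N(z,y),\qquad\|N^{\rm ev}\|\le c^{21/4},\qquad\|N^{\rm od}\|\le c^{9/2}.
\]
The inner function is now $\Xi_1=W\Phi_V-hU_z+R[N-{\cal S}j-Y]$. The parity count that led to Eq.~(\ref{closing}) shows that $N-{\cal M}\Xi_1$ has even part $O(c^{11/2})$ and odd part $O(c^5)$. In Eq.~(\ref{outer}) we replace ${\cal P}$ by ${\cal P}+\sigma$, the map ${\cal N}$ by multiplication by $f_U(U,\mu)-f_+$, and the bracket by $[{\cal P},\chi_2]\Xi_1$. The widths of $\chi_2$ and $1_{\rm in}$ are divided by four.

The outer correction is again exponentially small, so the set is mapped continuously into itself. A fixed point gives a bounded solution of ${\cal M}\Xi=0$. It equals $-h_0U_0'+o(1)$ in the tube and $o(1)$ outside, so it is nonzero. Since $\Lambda=O(c^{1/4})$, this proves Eq.~(\ref{growth}).

Finally we apply these results to the symmetric FitzHugh-Nagumo model of Ref.~\cite{HM97},
\begin{equation}
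u_t=\epsilon^{-1}(u-u^3-v)+\delta^{-1}\nabla^2u,\qquad v_t=u-a_1v+\nabla^2v .
\label{FHN}
\end{equation}
We show that (A)--(D) hold at the NIB point for every fixed $0<\delta<1$ and all sufficiently large $a_1$. The method is the singular limit reduction of Refs.~\cite{IMN,SLEP}. Take $a_1t$, $\sqrt{a_1}\,{\bf x}$ and $a_1v$ as new variables, and set
\[
d=\frac1\delta,\qquad\gamma=\frac{3}{2\sqrt2\,a_1^{3/2}\sqrt{\epsilon\delta}},\qquad\varrho=\frac{3d}{2\sqrt2\,\gamma a_1}.
\]
The model becomes
\[
u_t=d\,[\nabla^2u+\varrho^{-2}(u-u^3)]-\frac{2\sqrt2\,\gamma}{3\varrho}\,v,\qquad v_t=\nabla^2v+u-v .
\]
In this part $o(1)$ refers to $a_1\to\infty$. At the uniform states $u=\pm(1-1/a_1)^{1/2}$, the Jacobian has negative diagonal entries and off-diagonal entries of opposite signs. This gives the stability required in (A).

Consider Eq.~(\ref{profile}) with zero right side. Eliminate $v=[1-(V+\kappa)\partial_z-\partial_z^2]^{-1}u$, and put $\hat z=z/\varrho$. The equation for $u$ is an $O(\varrho)$ perturbation of $u_{\hat z\hat z}+u-u^3=0$, in the space of $C^2$ functions with limits at $\pm\infty$. Lyapunov-Schmidt reduction gives $u=-\tanh(\hat z/\sqrt2)+O(\varrho)$, and hence $v(0)=-(V+\kappa)/\sqrt{4+(V+\kappa)^2}+O(\varrho)$. The solvability condition is
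\begin{equation}
V+d\kappa-\frac{\gamma\,(V+\kappa)}{\sqrt{1+(V+\kappa)^2/4}}+O(1/a_1)=0 .
\label{Vkappa}
\end{equation}
The left side is odd in $(V,\kappa)$. It is analytic, with a uniform error bound, on a fixed complex neighborhood of $(V,\kappa,\gamma)=(0,0,1)$, so the error is small with all derivatives. At $V=\kappa=0$ we obtain the odd front $(u_0,v_0)$. The term linear in $V$ vanishes at some $\gamma_c=1+o(1)$. Up to $o(1)$ in the coefficients, the solutions of Eq.~(\ref{Vkappa}) are
\begin{equation}
(d-1)\kappa=(\gamma-\gamma_c)V-V^3/8+\dots .
\label{pitch}
\end{equation}

For the spectrum at $\gamma_c$, put $P=\sqrt{1+\sigma+K}$ and eliminate $v=(P^2-\partial_z^2)^{-1}u$. The self-adjoint operator $-d\partial_z^2-d\varrho^{-2}(1-3u_0^2)$ has a simple lowest eigenvalue $s_0$, and the rest of its spectrum exceeds $\varrho^{-2}/C$. In the variable $\hat z$ its ground state tends to a multiple of ${\rm sech}^2(\hat z/\sqrt2)$, with uniform exponential decay.

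The coupling through $v$ has norm $O(\varrho^{-1})$. It and its adjoint map the normalized ground state to functions of norm $O(\varrho^{-1/2})$. Its diagonal element, computed from the kernel $e^{-P|z|}/(2P)$, is $2/P+o(1)$. Eliminating the orthogonal complement changes this by $O(\varrho)$, and leaves the scalar function ${\cal D}=\sigma+dK+s_0+2/P+o(1)$. Translation invariance gives ${\cal D}(0,0)=0$, which determines $s_0$. Therefore
\begin{equation}
{\cal D}=\frac{(P-1)^2(P+2)}{P}+(d-1)K+o(1),
\label{disp}
\end{equation}
uniformly for ${\rm Re}\,\sigma\ge0$, $K\ge0$, and also for complex $|\sigma|+|K|\le1/2$. In particular the kernel of $L$ is one dimensional, so $F$ and $E$ are defined.

By uniqueness in Eq.~(\ref{profile}), $F$ vanishes on the surface~(\ref{pitch}), and so $\ell_0U_0'=0$. Near the origin, the singular part of ${\cal T}^{-1}$ is a nonvanishing analytic rank one operator divided by $E$, and likewise for ${\cal D}$. Thus $E/{\cal D}$ is analytic and nonzero, and ${\cal D}$ has no term linear in $\sigma$. Up to $o(1)$ in the remaining coefficients,
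\[
{\cal D}=(d-1)K+\tfrac34(\sigma+K)^2-\tfrac58(\sigma+K)^3+\dots .
\]
Comparison with Eqs.~(\ref{E}) and~(\ref{pitch}) gives (C) and (D), with $\mu$ a positive multiple of $\gamma-\gamma_c$ and
\[
g=\tfrac43(d-1)+o(1),\qquad\beta=\tfrac16+o(1),\qquad\nu=1+\tfrac5{12}g+o(1).
\]

It remains to check (B) at $\sigma=i\tau$. In a small fixed neighborhood of the origin, ${\rm Im}\,{\cal D}/\tau\ge(K+\tau^2)/2$ for $\tau\ne0$, and ${\cal D}(0,K)>0$ for $K>0$. Outside this neighborhood it suffices to show that the leading part of Eq.~(\ref{disp}) has no zeros, since it grows at infinity. Its imaginary part is $2\,{\rm Im}P\,({\rm Re}P-|P|^{-2})$, and ${\rm Re}P\ge1$, so a zero requires real $P$. Both terms are then nonnegative, and they vanish together only at $\sigma=K=0$.

Equation~(\ref{FHN}) therefore has spiral waves for all $\epsilon$ slightly below the NIB value. In the original units their frequency satisfies
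\begin{equation}
\lim_{c\to0}\frac{\omega}{c^4}=\frac{\Omega\,\delta}{8a_1(1-\delta)}\,[1+o(1)] .
\end{equation}
For large $a_1$, the values of $\beta$ and $-g$ in these units agree with the cubic and curvature coefficients of the order parameter equation in Ref.~\cite{HM97}.

We have shown that a NIB bifurcation gives rise to exact spiral solutions of the reaction-diffusion equations, with all front interactions included. To leading order their frequency and shape depend on the medium only through $c$ and $\beta/g$. Their instability has a simple origin: the core contains a long segment of nearly stationary front, and beyond the bifurcation such a front starts to move at the rate $\beta c^2$. The eigenvalue is real, so this is not the meander instability. Our assumptions exclude the codimension 3 point itself, where $g=0$ and near which the spiral of Ref.~\cite{HM97} was computed, as well as kinetics that break the parity symmetry. Whether the branch found here connects to that spiral as $g$ decreases to order $c^2$, and where along the way its stability changes, remain open.

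\end{document}
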